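# Robust inf-sup conditions for the Stokes problem on anisotropic tetrahedral meshes – with application to preconditioning in slender domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove discrete inf-sup conditions for conforming Stokes elements in three dimensions, with constants that depend neither on the aspect ratio of the domain nor on that of the elements. The pairs $[\mathbb P_{k+3}]^3\times\mathbb P_k^{\rm disc}$ are stable on unstructured tetrahedral meshes under the maximum angle condition and a grading condition on the two largest element sizes. The element thickness may vary arbitrarily. For the Taylor–Hood pair on layered meshes and in pipes, we determine the pressure Schur complement up to constants, even when the elements are much longer than the domain is wide. Robust preconditioners follow in both cases.

## 1. Introduction

We study conforming finite element discretizations of the Stokes system

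$$
-\Delta u-\nabla p=f,\quad \nabla\cdot u=0\quad\text{in }\Omega\subset\mathbb R^d,\qquad u=0\quad\text{on }\Gamma_D,
$$

with traction or slip conditions on the remaining boundary $\Gamma_N$. The case of interest is $d=3$. Given velocity spaces $V_h\subset V$, stability is governed by the pressure seminorms

$$
\|q\|_*=\sup_{v\in V}\frac{(\nabla\cdot v,q)}{|v|_1},\qquad \|q\|_{*,h}=\sup_{v\in V_h}\frac{(\nabla\cdot v,q)}{|v|_1}.
$$

In a slender domain of length $L$ and width $W$, the classical inf-sup constant is of order $W/L$ [13]. Sande, Koch, Kuchta and Mardal [19] showed that this degeneration disappears in a weaker norm. For slender domains with a regular partition into cells of size $W$, they proved

$$
\|q\|_*^2\simeq\inf_{\phi\in X}\big(\|q-\phi\|^2+W^2|\phi|_1^2\big),\qquad X=\{\phi\in H^1(\Omega):\phi|_{\Gamma_N}=0\}, \tag{1.1}
$$

uniformly in $L/W$. Xin, Xie and Gong [23] replaced $W$ by the distance to the boundary, for pure Dirichlet conditions and under a Hardy inequality.

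These results concern the continuous problem. To transfer them to a pressure space $Q_h$ one needs

$$
\|q\|_*\le C\|q\|_{*,h}\qquad\text{for all }q\in Q_h, \tag{1.2}
$$

which is equivalent to the existence of a bounded Fortin operator. This is left as an assumption in [23, 24]. For the usual elements on shape-regular meshes it is classical. However, a shape-regular mesh of a thin layer has at least of the order of $(L/W)^2$ elements, and boundary layers and edge singularities call for anisotropic elements in any domain.

Much less is known on anisotropic meshes. The nonconforming Crouzeix–Raviart pair is stable for all aspect ratios [1, 5]. Conforming pairs with discontinuous pressure have been analyzed by macroelement techniques on planar meshes built from edge and corner patches [2, 4, 21], and on geometric hexahedral meshes [22]. For the Taylor–Hood pair there are positive results on planar quadrilateral meshes and patches [8, 10], and numerical examples of instability [6]. We are not aware of a general result for a conforming pair on anisotropic tetrahedra.

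This paper contains three results.

1. We prove (1.2) for $[\mathbb P_{k+d}]^d\times\mathbb P_k^{\rm disc}$, $k\ge0$, under the maximum angle condition and a grading condition (Theorem 4.6). No macroelement structure, alignment or bound on the vertex valence is needed. In slender domains the element diameters must be $O(W)$.
2. We prove (1.2) for the Taylor–Hood pair $[\mathbb P_2]^d\times\mathbb P_1$ on unstructured layered meshes, and on meshes of pipes with needle-shaped elements (Theorem 5.5). Here the element diameters are unrestricted.
3. In the setting of item 2, we show that

$$
\mathcal B_h=\begin{pmatrix}(-\Delta_h)^{-1}&\\&I_h^{-1}+(-\nabla\cdot\delta_h^2\nabla)_h^{-1}\end{pmatrix} \tag{1.3}
$$

is a uniform preconditioner, where $\delta_h$ is the elementwise maximum of the distance to $\Gamma_D$. For item 1 we obtain the same for a preconditioner based on (1.1) (Corollary 6.1).

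The first proof smooths a velocity field and then interpolates it, an idea taken from [11, 20]. The new ingredient is the smoothing radius. It is a small multiple of the largest element size at vertices, at least a small multiple of the second largest on edges, and zero on most of each element. The second proof uses the tangential edge bubbles of [9] and Verfürth's argument [25]. On flat elements these only control pressure oscillations at the scale of the thickness. We reach the larger scales by turning a discrete flux along chains of short edges into a quadratic velocity field.

Sections 2 and 3 fix the notation and hypotheses, and give examples where (1.2) fails. Section 4 treats discontinuous pressures, Section 5 the Taylor–Hood pair, and Section 6 the preconditioners.

## 2. Preliminaries and notation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polytope with a conforming mesh $\mathcal T$ of closed simplices. The set $\Gamma_D$ is a nonempty union of closed boundary facets, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$. We put $\delta=\operatorname{dist}(\cdot,\Gamma_D)$ and $\delta_T=\max_T\delta$.

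The faces of an element $T$ include its vertices and $T$ itself. We write $\lambda_z$ for the hat function of a vertex $z$, and $\omega_z$, $\omega_e$ for the unions of the elements containing $z$ or an edge $e$. The linear and quadratic Lagrange interpolants are $I_1$ and $I_2$. Further, $\|\cdot\|$ is the $L^2$ norm, $|v|_1=\|\nabla v\|$, $\langle g\rangle_E$ is the mean of $g$ over $E$, and $a\wedge b=\min(a,b)$.

All hypotheses are stated with one parameter $\gamma\ge1$. The constant $C$, and the constants hidden in $\lesssim$ and $\simeq$, depend only on $d$, $\gamma$ and the polynomial degree.

For a finite set $A$, let $h_m(A)$ be the largest $s$ such that $A$ contains $m+1$ points at mutual distances at least $s$. We set $h_m(A)=0$ if $A$ has at most $m$ points. Applied to the vertices of $T$, this defines the sizes $h_1(T)\ge\dots\ge h_d(T)$. We abbreviate

$$
h_T=h_1(T),\qquad\sigma_T=h_{d-1}(T),\qquad\ell_T=h_d(T).
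$$

Thus $h_T$ is the diameter and $\ell_T$ the length of the shortest edge. The corresponding piecewise constant functions are denoted by $h_m$, $h$, $\sigma$, and likewise $\delta_h|_T=\delta_T$. Outside the counterexamples of Section 3, we always assume the following.

**(A)** *Maximum angle condition.* For all $T\in\mathcal T$ and $\xi\in\mathbb R^d$ we have $|\xi|\le\gamma\max_e|\xi\cdot t_e|$, where $t_e$ runs over the unit tangents of the edges of $T$.

**(G)** *Grading.* For all $T,T'\in\mathcal T$ and $1\le m\le d-1$ we have $h_m(T)\le\gamma\big(h_m(T')+\operatorname{dist}(T,T')\big)$.

Condition (A) is Jamet's form [15] of the maximum angle condition [7, 16]. Condition (G) does not restrict $\ell_T$. By (G), the 1-Lipschitz functions $\eta_m(x)=\min_{T'}\big(h_m(T')+\operatorname{dist}(x,T')\big)$ satisfy

$$
h_m(T)/\gamma\le\eta_m\le h_m(T)\quad\text{on }T,\qquad1\le m\le d-1 .
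$$

By (A), gradients can be estimated edge by edge. With $a\ne b$ and $z$ running over the vertices of $T$, we have on $T$

$$
|\nabla I_1g|\lesssim\max_{a,b}\frac{|g(b)-g(a)|}{|b-a|},\qquad\Big|\nabla\sum_{y,z}\lambda_y\lambda_zV_{yz}\Big|\lesssim\max_{a,b,z}\frac{|V_{bz}-V_{az}|}{|b-a|}\quad\text{if }V_{yz}=V_{zy}. \tag{2.1}
$$

The second bound holds because the derivative of the sum along $b-a$ is $2\sum_z\lambda_z(V_{bz}-V_{az})$.

**Remark 1.** Split each box of a tensor grid into its six Kuhn tetrahedra. Each of them has three orthogonal edges, so (A) holds, and $h_m$ is comparable to the $m$th longest side of the box. Hence (G) holds whenever consecutive grid steps have bounded ratios. This includes geometric refinement towards faces, edges and corners. Both conditions also hold for a shape-regular triangulation of a convex polygon that is extruded in layers of arbitrary thicknesses, not exceeding the triangle diameters, with each prism split into three tetrahedra.

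## 3. Weak form and functional setting

Let $V=\{v\in H^1(\Omega)^d:v|_{\Gamma_D}=0\}$. The discrete problem is to find $(u_h,p_h)\in V_h\times Q_h$ such that

$$
(\nabla u_h,\nabla v)+(p_h,\nabla\cdot v)=(f,v),\qquad(\nabla\cdot u_h,q)=0\qquad\text{for all }(v,q)\in V_h\times Q_h .
$$

Pressures are taken modulo constants when $\|1\|_*=0$. With the pressure norm $\|\cdot\|_*$, inequality (1.2) is the only nontrivial Brezzi condition. It therefore implies

$$
|u-u_h|_1+\|p-p_h\|_*\lesssim\inf_{v\in V_h}|u-v|_1+\inf_{q\in Q_h}\|p-q\|_* . \tag{3.1}
$$

The domain enters through two conditions. The first is assumed throughout, the second only for discontinuous pressures.

**(H)** *Hardy inequalities.* Every $v\in V$ has an extension in $H^1(\mathbb R^d)^d$ for which $G=|\nabla v|+|v|/\delta$ satisfies $\|G\|_{L^2(\mathbb R^d)}\le\gamma|v|_1$. Moreover, $\|v/\operatorname{dist}(\cdot,\partial\Omega)\|\le\gamma|v|_1$ on $H_0^1(\Omega)$.

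**(P)** *Local inf-sup conditions.* There are open sets $\Omega_j\subset\Omega$, overlapping at most $\gamma$ times, and Lipschitz functions $\psi_j\ge0$ with $\sum_j\psi_j=1$ and $|\nabla\psi_j|\le\gamma/h$. The set $\Omega_j$ contains the interior of every element on which $\psi_j\not\equiv0$. For all $q\in L^2(\Omega)$,

$$
\|q-c_j\|_{L^2(\Omega_j)}\le\gamma\sup\{(\nabla\cdot v,q):v\in V,\ |v|_1=1,\ v=0\text{ on }\Omega\setminus\Omega_j\},
$$

where $c_j=\langle q\rangle_{\Omega_j}$ if $\psi_j$ vanishes on $\Gamma_N$, and $c_j=0$ otherwise.

On a fixed domain, (H) is standard, and (P) holds for every mesh with the single set $\Omega_1=\Omega$. Consider instead pipes $W\hat\Sigma\times(0,L)$ or layers $\omega\times(0,W)$, with fixed polygons $\hat\Sigma$, $\omega$ and no-slip conditions on the long boundaries. Then (H) holds uniformly in the aspect ratio. So does (P) if $h\lesssim W$, with sets $\Omega_j$ of diameter $\simeq W$.

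If $u\in V$ is the Riesz representative of $v\mapsto(\nabla\cdot v,q)$, the supremum in (P) is at most $\|\nabla u\|_{L^2(\Omega_j)}$. Thus, as in [19],

$$
\sum_j\|q-c_j\|^2_{L^2(\Omega_j)}\lesssim\|q\|_*^2 . \tag{3.2}
$$

The next examples show that none of (G), (P) and (A) can be omitted. In each of them $\Gamma_D=\partial\Omega$, the pressure is piecewise constant, and the velocity has an arbitrary fixed degree $p$.

**Example 1 (Grading of the second size).** This is an extruded version of the corner patch of [2, 21]. On $(0,1)^3$ take the Kuhn mesh with nodes $0,\tau,1$ in $x_1$ and $x_2$, and $0,1$ in $x_3$. All diameters are comparable, so (G) fails only for $m=2$. Let $q$ be the indicator function of $(0,\tau)^2\times(0,1)$, so that $\|q\|_*\simeq\tau$. The two interior sides of this box have area $\tau$ and border on elements of volume $\simeq\tau$. On these elements $|\nabla v|\lesssim\tau^{-1/2}|v|_1$ for $v\in V_h$. Each side has a long edge on the wall, so $|v|\lesssim\tau^{1/2}|v|_1$ on it. Hence $\|q\|_{*,h}\lesssim\tau^{3/2}$.

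**Example 2 (Long elements).** Divide $(0,2)\times(0,W)^2$ into two boxes of length one, take the Kuhn mesh, and let $q$ be the indicator function of one box. The same argument gives $\|q\|_{*,h}\lesssim W^2$. A bump of diameter $W$ at the interface gives $\|q\|_*\gtrsim W^{3/2}$.

**Example 3 (Large angles).** On $(0,1)^2$ take the mesh of [7]. Its vertices lie on the lines $x_2=j\tau$, at $x_1\in\{0,1\}$ and at the even or odd multiples of $H\ge\tau$, according to the parity of $j$. Condition (G) holds. Let $q$ be the elementwise mean of the Legendre polynomial $q_0(x_1)$ of degree $p$ on $(0,1)$. Then $\|q-q_0\|\lesssim H$, and $\|q\|_*\simeq1$ for small $H$.

Let $v$ be a weak limit of discrete velocities with $|v_\tau|_1=1$ as $\tau\to0$. For almost every $x_2$, the function $v(\cdot,x_2)$ is a spline for both sets of knots, hence a polynomial of degree $p$. Therefore $(\nabla\cdot v,q_0)=0$, and $\limsup_{\tau\to0}\|q\|_{*,h}\lesssim H$.

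## 4. The robust inf-sup condition

In this section $Q_h=\mathbb P_k^{\rm disc}$, and $V_h$ consists of the piecewise polynomial fields of degree $p=k+d$ in $V$. Multiplying the extension in (H) by $1\wedge(n\delta-1)_+$, truncating at infinity and mollifying, we find

$$
\|q\|_*\le\gamma\sup\big\{(\nabla\cdot v,q):v\in C_c^\infty(\mathbb R^d\setminus\Gamma_D)^d,\ \|G\|_{L^2(\mathbb R^d)}\le1\big\}. \tag{4.1}
$$

Fix such a $v$. Let $A_tg(x)$ be the mean of $g$ over $B(x,t)$, with $A_0g=g$. Let $\mathcal MG=\sup_tA_tG$ be the maximal function. Then $\|\mathcal MG\|\lesssim\|G\|_{L^2(\mathbb R^d)}$ and

$$
A_tG(x)\le(1+|x-y|/t)^d\,\mathcal MG(y). \tag{4.2}
$$

We regularize $v$ by

$$
U(x,t)=\big(1\wedge\delta(x)/t\big)A_tv(x)\quad(t>0),\qquad U(x,0)=v(x).
$$

Below, $\operatorname{lip}$ denotes the pointwise upper Lipschitz constant. It is defined everywhere, and so it can be restricted to faces.

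**Lemma 4.1.** *The function $U$ is Lipschitz, vanishes for $x\in\Gamma_D$, and satisfies*

$$
\operatorname{lip}U(x,t)\lesssim A_tG(x),\qquad|U(x,t)|\le2\delta(x)A_tG(x).
$$

*Proof.* We have $|\nabla_{x,t}A_tv|\le2A_tG$ and $|A_tv|\le(\delta+t)A_tG$. The factor $1\wedge\delta/t$ is locally constant where $\delta>t$. Where $\delta\le t$ and $t>0$, its pointwise Lipschitz constant is at most $2/t$. Finally, $U=0$ near $\Gamma_D\times\{0\}$. ∎

We now choose the radius. Let $0<\varepsilon<1$; constants marked with $\varepsilon$ may depend on it. For $x\in\overline\Omega$ define

$$
\rho_m(x)=\inf_Y\sum_z\lambda_z(x)\operatorname{dist}(z,Y),\qquad r(x)=\max_{1\le m\le d-1}\big(\varepsilon\eta_m(x)-\rho_m(x)\big)_+ ,
$$

where $Y$ runs over the nonempty subsets of $\mathbb R^d$ with at most $m$ points.

**Lemma 4.2.** *The function $r$ is continuous, and on every element $T$ it has the following properties.*

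1. *$|\nabla r|\lesssim1$ and $0\le r\le\varepsilon h_T$.*
2. *$r=0$ wherever all barycentric coordinates are at least $2\varepsilon$.*
3. *$r\ge\varepsilon\ell_T/\gamma$ on all faces of dimension at most $d-2$.*
4. *For every $x\in T$ and every vertex $a$ of $T$, there is a vertex $b$ of $T$ with $\lambda_b(x)\ge c_\varepsilon>0$ and $|a-b|\le C_\varepsilon(r(x)+\ell_T)$.*

*Proof.* The sum defining $\rho_m$ is $I_1\operatorname{dist}(\cdot,Y)$. By (A) it is $\gamma$-Lipschitz on $T$, and so is the infimum. This proves continuity and (1).

Among $m+1$ vertices at mutual distances at least $h_m(T)$, one has distance at least $h_m(T)/2$ from $Y$. Hence $\rho_m\ge\frac12h_m(T)\min_{z\in T}\lambda_z$, which gives (2). On a face with at most $d-1$ vertices we have $\rho_{d-1}=0$, which gives (3).

For (4), put $\vartheta=\varepsilon/\gamma$ and $c=c_\varepsilon=\vartheta^{d-1}/(2d^2)$. Let $A\ne\emptyset$ be the set of vertices $b$ with $\lambda_b(x)\ge c$. Let $s$ be the largest distance from a vertex of $T$ to $A$; we may assume $s>0$. Set $t_0=s$ and $t_m=s\wedge h_m(A)$. Adding the farthest vertex to a separated subset of $A$ shows that

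$$
t_{m-1}\le h_m(T),\qquad1\le m\le d .
$$

A maximal subset $Y\subset A$ with mutual distances greater than $h_m(A)$ has at most $m$ points. It is within $h_m(A)$ of every point of $A$, and within $h_m(A)+s$ of the other vertices, whose total weight is at most $dc$. Thus $\rho_m(x)\le h_m(A)+dcs$. For $m\le d-1$ we obtain

$$
\vartheta t_{m-1}\le\varepsilon\eta_m(x)\le r(x)+dcs+h_m(A).
$$

Since $\vartheta t_{m-1}\le s$, the last term may be replaced by $t_m$. Iterating and using $t_{d-1}\le\ell_T$ gives

$$
\vartheta^{d-1}s\le d\,(r(x)+dcs)+\ell_T .
$$

By the choice of $c$, the term containing $s$ on the right is absorbed. ∎

Property (4) lets us pass from a face to the whole element. Let $f$ be a face of $T$ that misses $n$ vertices. For $x\in f$ and each missing vertex $a$, let $b(a,x)$ be the first vertex, in a fixed ordering, that satisfies (4). It belongs to $f$ because $\lambda_b(x)>0$. Define

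$$
\Phi(x,s)=x+\sum_{a\notin f}s_a\big(a-b(a,x)\big)\in T,\qquad s\in S=[0,c_\varepsilon/d]^n .
$$

**Lemma 4.3.** *Let $R=r+\ell_T$ on $T$. For every face $f$ and every measurable $g\ge0$,*

$$
\Big\langle\int_Sg(\Phi(\cdot,s))\,ds\Big\rangle_f\lesssim\langle g\rangle_T,\qquad\langle A_RG\rangle_f\le C_\varepsilon\langle\mathcal MG\rangle_T .
$$

*Proof.* Split $f$ into boundedly many sets on which the vertices $b(a,x)$ do not depend on $x$. On each of them, $\Phi$ is an injective affine map with Jacobian $d!\,|T|/((d-n)!\,|f|)$, where $|f|=1$ for a vertex. This gives the first bound. Since $|\Phi(x,s)-x|\le C_\varepsilon R(x)$, the second follows from the first and (4.2). ∎

Let $\Pi$ be the canonical interpolant onto continuous piecewise polynomials of degree $p$. It preserves vertex values and, on each face of dimension $j\ge1$, the moments of degree at most $p-j-1$. It preserves zero values on $\Gamma_D$. As $p=k+d$, integration by parts gives

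$$
(\nabla\cdot\Pi u,q)=(\nabla\cdot u,q)\qquad\text{for all }q\in Q_h . \tag{4.3}
$$

The next lemma uses the standard technique of anisotropic interpolation theory [3].

**Lemma 4.4.** *If $u$ is Lipschitz on $T$, then*

$$
\|\nabla\Pi u\|_{L^\infty(T)}\lesssim\sum_f\langle\operatorname{lip}u\rangle_f\qquad\text{and}\qquad\|\nabla\Pi u\|_{L^\infty(T)}\lesssim\ell_T^{-1}\sum_f\langle|u|\rangle_f ,
$$

*where $f$ runs over the faces of $T$.*

*Proof.* By (A), it suffices to bound $g=\partial_e\Pi u$ for each edge $e$. Affine invariance gives $|e|\,|g|\lesssim\sum_f\langle|u|\rangle_f$, which is the second bound.

Let $f\supset e$ be a face of dimension $j$, and let $\pi\in\mathbb P_{p-j}(f)$. Integration by parts in $f$ and the definition of $\Pi$ give $\int_fg\pi=\int_f(\partial_eu)\pi$. These moments determine $g\in\mathbb P_{p-1}(T)$. Indeed, suppose they vanish. Then $g=0$ on $e$. If $g$ vanishes on the facets of $f$ that contain $e$, then

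$$
g|_f=\pi\prod_{z\in f,\ z\notin e}\lambda_z\quad\text{with }\pi\in\mathbb P_{p-j}(f),
$$

and testing with $\pi$ gives $g|_f=0$. By induction, $g=0$. Norm equivalence on the reference simplex now yields the first bound. ∎

**Lemma 4.5.** *The field $u(x)=U(x,r(x))$ satisfies $\Pi u\in V_h$ and $|\Pi u|_1\le C_\varepsilon\|G\|_{L^2(\mathbb R^d)}$.*

*Proof.* The field $u$ is continuous, Lipschitz on each element and zero on $\Gamma_D$. Hence $\Pi u\in V_h$. It suffices to prove

$$
\|\nabla\Pi u\|_{L^\infty(T)}\le C_\varepsilon\langle\mathcal MG\rangle_T\qquad\text{for every }T. \tag{4.4}
$$

On $T$, write $u=u'+u''$ with $u'(x)=U(x,R(x))$. By Lemma 4.1, $\operatorname{lip}u'\lesssim A_RG$. Lemma 4.3 and the first bound in Lemma 4.4 give (4.4) for $u'$.

For the remainder, Lemma 4.1 gives

$$
|u''(x)|\lesssim\int_{r(x)}^{R(x)}A_tG(x)\,dt\le\ell_T\mathcal MG(x),\qquad\operatorname{lip}u''\lesssim\mathcal MG . \tag{4.5}
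$$

We claim that $\langle|u''|\rangle_f\le C_\varepsilon\ell_T\langle\mathcal MG\rangle_T$ for every face $f$. For $f=T$ this follows from (4.5).

At points where $r\ge\varepsilon\ell_T/\gamma$, the radii $r$ and $R$ are comparable. There $|u''|\le C_\varepsilon\ell_TA_RG$, and Lemma 4.3 applies. By Lemma 4.2(3), this leaves only points $x$ on a facet with $r(x)<\ell_T$.

For such $x$, the segment $s\mapsto\Phi(x,s)$ has speed at most $C_\varepsilon\ell_T$. The one-dimensional trace inequality and (4.5) give

$$
|u''(x)|\le C_\varepsilon\int_S\big(|u''|+\ell_T\operatorname{lip}u''\big)(\Phi(x,s))\,ds\le C_\varepsilon\ell_T\int_S\mathcal MG(\Phi(x,s))\,ds .
$$

The claim follows from Lemma 4.3. The second bound in Lemma 4.4 then gives (4.4) for $u''$. ∎

**Theorem 4.6.** *Assume (A), (G), (H) and (P), and let $k\ge0$. Then the pair $[\mathbb P_{k+d}]^d\times\mathbb P_k^{\rm disc}$ satisfies*

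$$
\|q\|_{*,h}\le\|q\|_*\le C\|q\|_{*,h}\qquad\text{for all }q\in Q_h,
$$

*with $C$ depending only on $d$, $k$ and $\gamma$.*

*Proof.* Let $v$ be as in (4.1), and let $u$ be as in Lemma 4.5. By Lemmas 4.1 and 4.2(1),

$$
|\nabla(v-u)|+h^{-1}|v-u|\le C\,\mathcal MG,
$$

with $C$ independent of $\varepsilon$. By Lemma 4.2(2), $v-u$ is supported in a set $\mathcal N$ with $|\mathcal N\cap T|\lesssim\varepsilon|T|$ for all $T$. For a polynomial $\pi$ of degree $k$, this implies $\|\pi\|_{L^2(\mathcal N\cap T)}\lesssim\sqrt\varepsilon\,\|\pi\|_{L^2(T)}$.

By the choice of $c_j$ in (P), we have $c_j\int_\Omega\nabla\cdot(\psi_j(v-u))=0$. Using (3.2), we get

$$
(\nabla\cdot(v-u),q)=\sum_j\big(\nabla\cdot(\psi_j(v-u)),q-c_j\big)\lesssim\sqrt\varepsilon\sum_j\|\mathcal MG\|_{L^2(\Omega_j)}\|q-c_j\|_{L^2(\Omega_j)}\lesssim\sqrt\varepsilon\,\|q\|_* .
$$

On the other hand, (4.3) and Lemma 4.5 give $(\nabla\cdot u,q)\le C_\varepsilon\|q\|_{*,h}$. By (4.1),

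$$
\|q\|_*\le C_\varepsilon\|q\|_{*,h}+C\sqrt\varepsilon\,\|q\|_* .
$$

Choose $\varepsilon$ with $C\sqrt\varepsilon\le\frac12$. ∎

**Remark 2.** On a fixed Lipschitz polyhedron, $\|\cdot\|_*$ is equivalent to the $L^2$ norm. The theorem then says that $[\mathbb P_{k+3}]^3\times\mathbb P_k^{\rm disc}$ satisfies the classical inf-sup condition uniformly over all tetrahedral meshes with (A) and (G).

## 5. The Taylor–Hood pair in thin layers and pipes

We now let $Q_h$ be the continuous piecewise linear functions, and write $q_z=q(z)$. In this section $V$ carries the additional slip constraint $v\cdot n=0$ on $\Gamma_N$, and $V_h$ is its piecewise quadratic subspace. This changes nothing when $\Gamma_D=\partial\Omega$. Traction conditions are discussed in Remark 3. For a piecewise constant weight $\varrho$, we define the discrete sum norm

$$
\|q\|_{[\varrho]}^2=\min_{\phi\in Q_h}\big(\|q-\phi\|^2+\|\varrho\nabla\phi\|^2\big).
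$$

We drop (P), so that $h\gg W$ is allowed. We assume the following condition instead, which is automatic if $\Gamma_D=\partial\Omega$.

**(F)** For $x\in\overline\Omega\setminus\Gamma_D$, the set $\Omega\cap B(x,\delta(x))$ is convex and fills at least a fraction $1/\gamma$ of the ball.

Put $\eta=\eta_{d-1}$, $w_T=\sigma_T\wedge\delta_T$ and $w_e=\max_{T\supset e}w_T$. For a vertex $z\notin\Gamma_D$, let $P_z$ be the orthogonal projection onto the vectors that are parallel to all boundary facets containing $z$. For an interior vertex, $P_z=I$. We call the mesh *layered* if there is a set $\mathcal S$ of edges, called short, with the following properties.

**(L1)** Each $T$ has at most one short edge. Its length is at most $\gamma\sigma_T$, and the other edges have length at least $\sigma_T/\gamma$.

**(L2)** A vertex $z\notin\Gamma_D$ lies on at most two short edges, and each of them satisfies $|\omega_z|\,|e|\le\gamma\,l_z|\omega_e|$. Here $l_z$ is the length of the longer one if there are two, and $l_z=\eta(z)$ if there is one.

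**(L3)** Each $T$ has a vertex $z$ with $\delta_T\le\gamma\delta(z)$. For each edge $e$, the inequality $w_e\le\gamma\delta(z)$ holds either at an endpoint $z$ of $e$, or, if $e\notin\mathcal S$, at a vertex $z$ of some $T\supset e$ with $\operatorname{dist}(z,e)\le\gamma|e|$ and $|\omega_e|\le\gamma|T|$.

**(L4)** The endpoints $z\notin\Gamma_D$ of a short edge $e$ have a common projection $P_z=P_e$, and $P_et_e=t_e$.

Condition (L1) only fixes a threshold for shortness. The inequality in (L2) holds if the elements at each vertex are bounded in number and comparable in volume. Thus (L2) mainly says that chains of short edges do not branch. Condition (L3) quantifies the usual requirement that no element has all its vertices on the wall, and it keeps short edges out of $\Gamma_D$. By (L4), chains that meet $\Gamma_N$ run along it.

**Example 4.** Take the extruded meshes of Remark 1 on $\omega\times(0,W)$, with $\Gamma_D$ the top and bottom and $\mathcal S$ the vertical edges. They are layered as soon as one level lies in $[W/3,2W/3]$. The layer thicknesses and the ratio $h/W$ are otherwise arbitrary. Next, take a shape-regular triangulation of a cross-section in which every triangle has an interior vertex. Extruding it in long steps with bounded consecutive ratios gives a layered mesh of a pipe, with $\mathcal S=\emptyset$.

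For $m\in\{1,d-1\}$, let $\mu=\eta_m\wedge\delta$ and define

$$
n_{yz}=\eta_m(y)+\eta_m(z)+|y-z|,\qquad\kappa_{yz}=\frac{\mu(y)^2+\mu(z)^2}{n_{yz}^2},
$$

$$
a_m(\phi,q)=\sum_T|T|\sum_{y,z\in T}\kappa_{yz}(\phi_y-\phi_z)(q_y-q_z).
$$

**Lemma 5.1.** *For $\phi,q\in Q_h$,*

$$
a_m(\phi,\phi)\lesssim\|\phi\|^2,\qquad|a_m(\phi,q)|\lesssim\|(h_m\wedge\delta_h)\nabla\phi\|\,\|q\|_{*,h}.
$$

*Proof.* The first bound holds since $\kappa_{yz}\le1$. Let $v=\sum_{y,z}\lambda_y\lambda_zV_{yz}$ with $V_{yz}=\kappa_{yz}(\phi_y-\phi_z)(y-z)$. This field is tangential on every facet and zero on $\Gamma_D$, so $v\in V_h$. Moreover,

$$
-(\nabla\cdot v,q)=(v,\nabla q)=\frac{a_m(\phi,q)}{(d+1)(d+2)} .
$$

On $T$ we have $V_{yz}=(\mu(y)^2+\mu(z)^2)(\nabla\phi\cdot\nu_{yz})\nu_{yz}$, where $\nu_{yz}=(y-z)/n_{yz}$. Here $|\nu_{yz}|\le1$ and $|\nu_{bz}-\nu_{az}|\lesssim|b-a|/h_m(T)$. Also, $\mu$ is 1-Lipschitz and $\mu\le h_m(T)\wedge\delta_T$ on $T$. Thus (2.1) gives $|\nabla v|\lesssim(h_m\wedge\delta_h)|\nabla\phi|$. ∎

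The next lemma is the main step.

**Lemma 5.2.** *On a layered mesh, $\|q\|_{[\sigma\wedge\delta_h]}\lesssim\|q\|_{*,h}$ for all $q\in Q_h$.*

*Proof.* Write $N=\|q\|_{*,h}$ and $\alpha=a_{d-1}(q,q)^{1/2}$. Set

$$
D_T(q)=\max_{y,z\in T}\frac{|q_y-q_z|}{\sigma_T+|y-z|},\qquad O(q)^2=\sum_T|T|\,w_T^2D_T(q)^2 .
$$

We have $O(q)^2\lesssim\sum_{e=ab}|\omega_e|w_e^2(q_a-q_b)^2/n_{ab}^2$. In the first alternative of (L3), the term of $e$ is bounded by the terms of $\alpha^2$ for the same edge. In the second, write $q_a-q_b=(q_a-q_z)+(q_z-q_b)$ and use $n_{az}+n_{bz}\lesssim n_{ab}$. Each element is used in this way at most once per edge. Therefore

$$
O(q)\lesssim\alpha . \tag{5.1}
$$

*Step 1: a flux on the short edges.* Let $0<\varepsilon<1$, and let $\phi\in Q_h$ attain the minimum

$$
K^2=\min_\phi\Big(\sum_z|\omega_z|(q_z-\phi_z)^2+\sum_{e=ab\in\mathcal S}c_e(\phi_b-\phi_a)^2\Big),\qquad c_e=\frac{\varepsilon^2w_e^2|\omega_e|}{|e|^2}.
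$$

Put $f=q-\phi$, and $g_e=c_e(\phi_b-\phi_a)$ for $e$ oriented from $a$ to $b$. The optimality condition is

$$
\sum_{e=ab\in\mathcal S}g_e(\chi_b-\chi_a)=\sum_z|\omega_z|f_z\chi_z\qquad\text{for all }\chi\in Q_h . \tag{5.2}
$$

Taking $\chi=f$ and adding $\sum_eg_e(\phi_b-\phi_a)$ gives $\sum_eg_e(q_b-q_a)=K^2$.

*Step 2: the velocity.* For $e=ab\in\mathcal S$ define

$$
\xi_e=\tfrac12P_e\int_{\omega_e}\nabla(\lambda_b-\lambda_a),\qquad v_e=g_e\,\xi_e/|\xi_e|^2 .
$$

The vector $v_e$ does not depend on the orientation. Since $\xi_e\cdot(b-a)=|\omega_e|$, we have $|\xi_e|\ge|\omega_e|/|e|$, and hence

$$
\sum_{e\in\mathcal S}|\omega_e|\,|v_e|^2/w_e^2\le\varepsilon^2K^2 . \tag{5.3}
$$

Set $v_z=0$ if $z$ lies on $\Gamma_D$ or on no short edge. Otherwise set $v_z=v_e$, where $e$ is a shortest edge of $\mathcal S$ at $z$. Define

$$
v=\sum_zv_z\,\lambda_z\frac{(d+2)\lambda_z-2}{d}+\frac{2(d+2)}d\sum_{e=ab\in\mathcal S}v_e\lambda_a\lambda_b .
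$$

By (L3) and (L4), $v\in V_h$. The vertex functions have mean zero on every element. Thus $\int_Tv=\frac{2|T|}{d(d+1)}v_e$ if $T$ has the short edge $e$, and $\int_Tv=0$ if it has none.

On an element $T\supset e=ab$, the function $q-\frac12(q_b-q_a)(\lambda_b-\lambda_a)$ takes the value $\frac12(q_a+q_b)$ at both $a$ and $b$. By (2.1) and (L1), its gradient is $\lesssim D_T(q)$. Moreover, $w_e\lesssim w_T$ by (L3). With (5.1) and (5.3) we obtain

$$
K^2=\sum_e(v_e\cdot\xi_e)(q_b-q_a)\lesssim|(v,\nabla q)|+\sum_e|v_e|\sum_{T\supset e}|T|D_T(q)\lesssim N|v|_1+\varepsilon K\alpha . \tag{5.4}
$$

*Step 3: the bound $|v|_1\lesssim K$.* In the notation of (2.1), $V_{zz}=v_z$ and $V_{yz}=-(v_y+v_z)/d$ for $y\ne z$. On a short edge $e=yz$, the term $(d+2)v_e/d$ is added to $V_{yz}$. The differences $V_{bz}-V_{az}$ along a short edge $e=ab$ are therefore linear combinations of $v_a-v_e$ and $v_b-v_e$. Since $w_e\lesssim\eta$ on $e$, (2.1) and (L1) give

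$$
|v|_1^2\lesssim\sum_{e\in\mathcal S}|\omega_e|\frac{|v_e|^2}{w_e^2}+\sum_zE_z,\qquad E_z=|\omega_z|\frac{|v_z|^2}{\eta(z)^2}+\sum_{e\in\mathcal S,\ e\ni z}|\omega_e|\frac{|v_z-v_e|^2}{|e|^2}.
$$

By (5.3), it suffices to show that

$$
E_z\lesssim|\omega_z|f_z^2+\sum_{e\in\mathcal S,\ e\ni z}|\omega_e||v_e|^2/w_e^2 . \tag{5.5}
$$

If $z\in\Gamma_D$, then $w_e\le\gamma|e|$ for each short edge at $z$, by (L3). This gives (5.5).

If $z\notin\Gamma_D$ lies on exactly one short edge, then (5.2) with $\chi=\lambda_z$ gives $|g_e|=|\omega_z||f_z|$. By (L2), $|v_z|=|v_e|\le\gamma\eta(z)|f_z|$, and (5.5) follows.

Finally, let $z\notin\Gamma_D$ lie on two short edges, with $|e|\ge|e'|$ and $v_z=v_{e'}$. Orient $e$ towards $z$ and $e'$ away from $z$. Then (5.2) gives $g_e-g_{e'}=|\omega_z|f_z$. By the divergence theorem,

$$
P_z\int_{\omega_z}\nabla\lambda_z=P_z\int_{\partial\Omega}\lambda_zn=0 .
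$$

On elements of $\omega_z$ that contain neither $e$ nor $e'$, we have $|\nabla\lambda_z|\lesssim1/\eta(z)$. On elements with the short edge $ab$, we have $|\nabla(\lambda_a+\lambda_b)|\lesssim1/\eta(z)$. It follows that $|\xi_e-\xi_{e'}|\lesssim|\omega_z|/\eta(z)$. The identity $\big|\xi/|\xi|^2-\xi'/|\xi'|^2\big|=|\xi-\xi'|/(|\xi||\xi'|)$ and (L2) now yield

$$
|v_e-v_{e'}|\le\frac{|v_e|\,|\xi_e-\xi_{e'}|+|\omega_z||f_z|}{|\xi_{e'}|}\lesssim|e|\Big(\frac{|v_e|}{\eta(z)}+|f_z|\Big).
$$

Together with $|\omega_z|\le\gamma|\omega_e|$ and $|e|\lesssim\eta(z)$, this proves (5.5).

*Step 4: conclusion.* Steps 2 and 3 give

$$
K\lesssim N+\varepsilon\alpha, \tag{5.6}
$$

with a constant independent of $\varepsilon$. We also have $\|f\|\lesssim K$ and $O(\phi)\le O(q)+O(f)\lesssim\alpha+K$. Estimating the short edges by the definition of $K$ and the others by $O(\phi)$, we get from (2.1)

$$
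\|(\sigma\wedge\delta_h)\nabla\phi\|\lesssim\varepsilon^{-1}K+\alpha . \tag{5.7}
$$

By Lemma 5.1, (5.6) and (5.7),

$$
\alpha^2=a_{d-1}(\phi,q)+a_{d-1}(f,q)\lesssim N(\varepsilon^{-1}K+\alpha)+K\alpha\lesssim\varepsilon^{-1}N^2+N\alpha+\varepsilon\alpha^2 .
$$

For a sufficiently small fixed $\varepsilon$, this gives $\alpha\lesssim N$. The lemma follows from (5.6) and (5.7). ∎

Scales above the element diameter can be controlled by linear velocities. The following proof combines Verfürth's argument with local averaging of the kind used in [23].

**Lemma 5.3.** *Assume (F). Let $0<t\le\infty$ and $\|v\|_{1,t}^2=|v|_1^2+t^{-2}\|v\|^2$. Then for $q\in Q_h$,*

$$
\|q\|_{[t\wedge\delta_h]}\lesssim Z:=\|q\|_{[h\wedge\delta_h]}+\sup_{v\in(Q_h\cap H_0^1)^d}\frac{(\nabla\cdot v,q)}{\|v\|_{1,t}} .
$$

*Proof.* Let $\phi$ attain $\|q\|_{[h\wedge\delta_h]}$. For $v\in C_c^\infty(\Omega)^d$, form $U$ and $G$ as in Section 4 with $\partial\Omega$ in place of $\Gamma_D$. Put $Jv=I_1U(\cdot,\eta_1(\cdot))$. Lemma 4.1, (2.1) and (4.2) give

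$$
|\nabla Jv|\lesssim\mathcal MG,\qquad|Jv|\lesssim\mathcal M|v|,\qquad|v-Jv|\lesssim(h\wedge\delta_h)\mathcal MG .
$$

By (H), it follows that

$$
(\nabla\cdot v,q)=(\nabla\cdot Jv,q)+(\nabla\cdot(v-Jv),q-\phi)-(v-Jv,\nabla\phi)\lesssim Z\|v\|_{1,t}.
$$

So the Riesz representative $u\in H_0^1(\Omega)^d$ of this functional satisfies $\|u\|_{1,t}\lesssim Z$.

Let $\varrho=t\wedge\delta$ and $B_x=\Omega\cap B(x,\varrho(x)/2)$. Define $E(x)^2=\langle|\nabla u|^2+t^{-2}|u|^2\rangle_{B_x}$. Fubini's theorem gives $\|E\|\lesssim Z$. By (F), $B_x$ is convex and contains a ball of radius $\simeq\varrho(x)$. Its Dirichlet inf-sup constant is therefore bounded below [14, Section III.3]. Together with Friedrichs' inequality, this gives

$$
\big\langle|q-\langle q\rangle_{B_x}|^2\big\rangle_{B_x}\lesssim E(x)^2 .
$$

Let $\psi(y)$ be the mean of $q$ over $\Omega$ with respect to the weight $(\varrho(y)/4-|y-\cdot|)_+$. For $y\in\overline\Omega$ with $|y-x|\le\varrho(x)/8$, this weight vanishes on $\Omega\setminus B_x$. Hence

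$$
|\psi(y)-\langle q\rangle_{B_x}|+\varrho(x)|\nabla\psi(y)|\lesssim E(x).
$$

Integrating over $x$, we also find $\|q-\psi\|\lesssim Z$.

Now put $\chi=1\wedge(\varrho/\eta_1-9\gamma)_+$ and $\phi'=\phi+I_1(\chi(\psi-\phi))$. We make two observations.

* If $\chi>0$ at some vertex of $T$, then $\varrho\ge8h_T$ on $T$. Hence $|\psi-I_1\psi|+(t\wedge\delta_T)|\nabla I_1\psi|\lesssim E$ on $T$.
* If $\chi<1$ at some vertex of $T$, then $t\wedge\delta_T\lesssim h_T\wedge\delta_T$ and $|\nabla\chi|\lesssim1/h_T$ on $T$.

If only one of the two cases occurs, then $\phi'$ equals $I_1\psi$ or $\phi$ on $T$. If both occur, then by (2.1),

$$
|\phi'-\phi|+h_T|\nabla\phi'|\lesssim\max_T|I_1\psi-\phi|+h_T|\nabla\phi|+h_T|\nabla I_1\psi|,
$$

and $h_T\simeq t\wedge\delta_T$. Summing over the elements gives $\|q-\phi'\|+\|(t\wedge\delta_h)\nabla\phi'\|\lesssim Z$. ∎

For needle-shaped elements, the scales between $\sigma_T$ and $h_T$ remain. We call $\mathcal T$ a *pipe mesh* if $d=3$, $\Omega=\Sigma\times(0,L)$, $\Gamma_D=\partial\Sigma\times[0,L]$, and $\mathcal T$ is obtained as follows. Take a triangulation $\{\tau\}$ of $\Sigma$ and points $0=s_0<\dots<s_n=L$ with $s_j-s_{j-1}\ge\max_\tau h_\tau$. Then split each prism $\tau\times[s_{j-1},s_j]$ into three tetrahedra. The triangles $\tau$ may themselves be anisotropic.

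**Lemma 5.4.** *On a layered pipe mesh, $\|q\|_{[h\wedge\delta_h]}\lesssim\|q\|_{*,h}$ for all $q\in Q_h$.*

*Proof.* Each tetrahedron projects onto the whole of its triangle $\tau$ and fills a third of its prism. It has $\sigma_T\simeq h_\tau$ and $h_T\simeq s_j-s_{j-1}$. By (G), consecutive steps are comparable, and the triangulation of $\Sigma$ satisfies (G). It also satisfies (A), since a 1-Lipschitz function on three vertices of a tetrahedron extends to the fourth. Applying (H) to fields independent of $s$ gives the Hardy inequality on $\Sigma$. Thus Lemma 5.3 applies on $\Sigma$.

Let $N=\|q\|_{*,h}$, let $w=\sigma\wedge\delta_h$, and let $\phi$ attain $\|q\|_{[w]}$. By Lemma 5.2, $\|q-\phi\|+\|w\nabla\phi\|\lesssim N$. Let $\tilde q$ and $\tilde\phi$ be the functions that lie in $\mathbb P_1\otimes\mathbb P_1$ on each prism and have the nodal values of $q$ and $\phi$. We claim that

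$$
(\nabla\cdot g,\tilde q)\lesssim N|g|_1\quad\text{for all }g\in V\text{ that lie in }[\mathbb P_1\otimes\mathbb P_2]^3\text{ on each prism.} \tag{5.8}
$$

With $D=\tilde\phi-\phi$, we write

$$
(\nabla\cdot g,\tilde q)=(\nabla\cdot I_2g,q)-(\nabla\cdot I_2g,q-\phi)+(\nabla\cdot g,\tilde q-\tilde\phi)-(g-I_2g,\nabla\phi)+(\nabla\cdot g,D).
$$

The derivative of $I_2g$ along an edge $ab$ is determined by the difference quotients of $g$ between the nodes $(a+z)/2$ and $(b+z)/2$. Hence $|I_2g|_1\lesssim|g|_1$ by (A). Since also $\|\tilde q-\tilde\phi\|\lesssim\|q-\phi\|$, the first three terms are $\lesssim N|g|_1$.

The operator $I_2$ reproduces quadratic functions of $s$. On each prism, $|g-I_2g|$ is therefore bounded both by $C\sigma_T\max|\nabla g|$ and by $C\max|g|$. With (H) we get $\|(g-I_2g)/w\|\lesssim|g|_1$, which bounds the fourth term.

The function $D$ vanishes on the edges parallel to the axis. Thus $|D|/\sigma_T+|\nabla D|\lesssim\max|\nabla\phi|$ on each prism. With $\theta=1\wedge\delta/\eta$, we obtain

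$$
(\nabla\cdot g,D)=(\nabla\cdot g,\theta D)-\big(g,\nabla((1-\theta)D)\big)\lesssim\big(|g|_1+\|g/\delta\|\big)\|w\nabla\phi\| .
$$

This proves (5.8).

Let $\Lambda_j(s)$ be the hat function at $s_j$, and let $k_j$ be the length of its support. The integral $\int_0^L\Lambda_j(2\Lambda_j-1)\Lambda_i\,ds$ equals $k_j/6$ for $i=j$ and zero otherwise. In (5.8), take $g=\sum_j\Lambda_j(2\Lambda_j-1)u_j$, where the $u_j\in H_0^1(\Sigma)^2$ are piecewise linear fields parallel to $\Sigma$. With $q_j=q(\cdot,s_j)$, this gives

$$
\sum_jk_j(\nabla\cdot u_j,q_j)_\Sigma\lesssim N\Big(\sum_jk_j\|u_j\|_{1,k_j}^2\Big)^{1/2}.
$$

The traces of $\phi$ show that $\sum_jk_j\|q_j\|^2_{[h\wedge\delta_h]}\lesssim N^2$, with the norms taken on $\Sigma$. Lemma 5.3 on $\Sigma$ with $t=k_j$ therefore gives

$$
\sum_jk_j\|q_j\|^2_{[k_j\wedge\delta_h]}\lesssim N^2 . \tag{5.9}
$$

Let $\phi'\in Q_h$ agree on each plane $s=s_j$ with the corresponding minimizer in (5.9). Then $\|q-\phi'\|\lesssim N$. Put $\alpha=a_1(\phi',\phi')^{1/2}$. Differences of $\phi'$ along edges within a plane are controlled by (5.9). All other edges have length $\simeq h_T$, and we compare their endpoints with the vertex given by the first part of (L3). By (2.1),

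$$
\|(h\wedge\delta_h)\nabla\phi'\|\lesssim N+\alpha .
$$

Lemma 5.1 gives $\alpha^2=a_1(\phi',q)+a_1(\phi',\phi'-q)\lesssim N(N+\alpha)$. Hence $\alpha\lesssim N$. ∎

**Theorem 5.5.** *Assume (A), (G), (H) and (F), and let the mesh be layered. Suppose either that $h_T\le\gamma\sigma_T$ for all $T$, so that each element has at most one thin direction, or that $\mathcal T$ is a pipe mesh. Then the Taylor–Hood pair satisfies*

$$
\|q\|_{*,h}\simeq\|q\|_*\simeq\|q\|_{[\delta_h]}\qquad\text{for all }q\in Q_h,
$$

*with constants depending only on $d$ and $\gamma$.*

*Proof.* For $v\in V$ and $\phi\in Q_h$ we have $(\nabla\cdot v,q)=(\nabla\cdot v,q-\phi)-(v,\nabla\phi)$. By (H),

$$
\|q\|_{*,h}\le\|q\|_*\lesssim\|q\|_{[\delta_h]} .
$$

Lemma 5.2 in the first case, and Lemma 5.4 in the second, give $\|q\|_{[h\wedge\delta_h]}\lesssim\|q\|_{*,h}$. Lemma 5.3 with $t=\infty$ then gives $\|q\|_{[\delta_h]}\lesssim\|q\|_{*,h}$. ∎

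**Remark 3 (Traction conditions).** Removing the constraint $v\cdot n=0$ enlarges $V_h$, so the lower bound for $\|q\|_{*,h}$ persists. In a pipe $W\hat\Sigma\times(0,L)$ with $L\ge2W$, the norm changes only by a term of rank two.

To see this, let $v$ have zero net flux through both ends, and let $\psi$ be a cutoff function on an end segment of length $W$. In $(\nabla\cdot(\psi v),q)$ we may subtract from $q$ its mean over that segment. The Dirichlet inf-sup condition on the segment bounds the result by $C|v|_1\|q\|_{[\delta_h]}$. What remains of $v$ after removing both end pieces lies in $H_0^1$. Therefore, with constants that also depend on $\hat\Sigma$,

$$
\|q\|_{*,h}^2\simeq\|q\|_{[\delta_h]}^2+(\nabla\cdot v_1,q)^2+(\nabla\cdot v_2,q)^2 ,
$$

where $v_1,v_2$ form a $|\cdot|_1$-orthonormal basis of the orthogonal complement of the zero-flux fields in $V_h$.

**Remark 4 (Curved geometries).** Let $F\in C^{1,1}$ satisfy $\det\nabla F>0$, $|\nabla F|+|(\nabla F)^{-1}|\le\gamma$ and $|\nabla^2F|\le1/R$ on $\overline\Omega$. Suppose that $F$ maps each facet in $\overline{\Gamma_N}$ into a hyperplane, that $F_h=I_1F$ is injective, and that $h+\delta_h\le\varepsilon R$. For $\varepsilon\le\varepsilon_0(d,\gamma)$, Theorem 5.5 carries over to the mesh $F_h(\mathcal T)$ with the same weights $\delta_T$. This covers bent, twisted and tapered pipes.

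Indeed, the upper bound follows from the transported Hardy inequality. For the lower bound, let $v=\sum\lambda_y\lambda_zV_{yz}\in V_h$ and $B=\nabla F/\det\nabla F$. The coefficients $\frac12(B(y)+B(z))V_{yz}$ define an admissible quadratic field on $F_h(\mathcal T)$. Let $\tilde v$ be its Piola pullback. By (A), $|\nabla F_h-\nabla F|\lesssim h/R$. Then (2.1) and (H) give

$$
\|\nabla(\tilde v-v)\|+\|(\tilde v-v)/\delta_h\|\lesssim\varepsilon|v|_1,
$$

with the gradient taken elementwise. Since $\tilde v\in H(\operatorname{div})$ has zero normal trace, $|(\nabla\cdot(\tilde v-v),q)|\lesssim\varepsilon|v|_1\|q\|_{[\delta_h]}$. This error is absorbed.

**Remark 5.** Theorem 5.5 does not cover general meshes of needles, branching chains of short edges, or layers that end transversally on a no-slip wall. We do not claim that its hypotheses are necessary.

## 6. Application to preconditioning

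Let $\mathsf A$, $\mathsf B$ and $\mathsf M$ be the matrices of the vector Laplacian, the divergence and the pressure inner product. The Schur complement $\mathsf S=\mathsf B\mathsf A^{-1}\mathsf B^T$ has the quadratic form $\|q\|_{*,h}^2$. We consider

$$
\mathcal A_h=\begin{pmatrix}\mathsf A&\mathsf B^T\\\mathsf B&0\end{pmatrix},\qquad\mathcal B_h=\begin{pmatrix}\mathsf A^{-1}&\\&\mathsf M^{-1}+\mathsf E\mathsf K^{-1}\mathsf E^T\end{pmatrix},
$$

with all scalar spaces restricted to mean zero if $\|1\|_*=0$.

**Corollary 6.1.** *In each of the following cases, the condition number of $\mathcal B_h\mathcal A_h$ and the constant in (3.1) are bounded in terms of the constants in the hypotheses only.*

1. *The hypotheses of Theorem 5.5 hold, $\mathsf E$ is the identity, and $\mathsf K$ is the matrix of $(\delta_h^2\nabla\phi,\nabla\chi)$ on $Q_h$. This is (1.3).*
2. *The hypotheses of Theorem 4.6 hold, $h\le\gamma W$, and the equivalence in (1.1) holds with a finite-dimensional space $X\subset H^1(\Omega)$. Here $\mathsf K$ is the matrix of $W^2(\nabla\phi,\nabla\chi)$ on $X$, and $\mathsf E$ represents the $L^2$ projection $X\to Q_h$.*

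*Proof.* The form

$$
\min_\phi\big((q-\mathsf E\phi)^T\mathsf M(q-\mathsf E\phi)+\phi^T\mathsf K\phi\big)
$$

has the matrix $(\mathsf M^{-1}+\mathsf E\mathsf K^{-1}\mathsf E^T)^{-1}$. In case 1, it is equivalent to $\mathsf S$ by Theorem 5.5.

In case 2, the Poincaré inequality on convex elements gives $\|\phi-\mathsf E\phi\|\lesssim W|\phi|_1$, whatever their shape. The form is thus equivalent to the right-hand side of (1.1), and hence to $\mathsf S$ by Theorem 4.6.

The bound on the condition number follows from the standard theory of block diagonal preconditioners [17, 18]. Estimate (3.1) follows from (1.2). ∎

The proof of (1.1) in [19] constructs $\phi$ as a continuous piecewise linear function on a coarse mesh of size $W$. That space can therefore serve as $X$ in case 2, independently of the anisotropic mesh.
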